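\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def\d{\partial}
\def\ddk{\dot\Delta_k}
\def\wt{\widetilde}
\def\wh{\widehat}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cX{{\mathcal X}}

\begin{document}
\title[A short proof of decay for compressible flows]{A short proof of the optimal decay estimates for the compressible Navier-Stokes equations in critical $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{76N15, 35Q30, 35B40}
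\keywords{Compressible Navier-Stokes equations; time decay; critical regularity; nonhomogeneous Besov spaces.}

\begin{abstract}
Danchin and Xu proved that the small global solutions of the barotropic Navier-Stokes equations with critical $L^p$ regularity decay like solutions of the heat equation, provided the low frequencies of the data are small in a suitable Besov space. We give a short proof of their theorem, for all admissible $p$ and all dimensions $d\geq2.$

The idea is to measure the solution in \emph{nonhomogeneous} Besov spaces. One elementary product inequality then controls every nonlinear term, at low and at high frequencies, and the cases $p\leq d$ and $p>d$ no longer have to be separated.
\end{abstract}

\maketitle

\section{Introduction}

The density $\varrho$ and the velocity $u$ of a viscous barotropic fluid that fills $\R^d$ obey
\begin{equation}\label{NS}
\left\{\begin{array}{l}
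\d_t\varrho+\div(\varrho u)=0,\\[1ex]
\d_t(\varrho u)+\div(\varrho u\otimes u)-\div\bigl(2\mu D(u)+\lambda\div u\,\Id\bigr)+\nabla P=0,
\end{array}\right.
\end{equation}
where $D(u)$ is the symmetric part of $\nabla u.$ The pressure $P$ and the viscosities $\lambda,\mu$ are smooth functions of $\varrho,$ with $\mu>0$ and $\lambda+2\mu>0.$ We consider data $(\varrho_0,u_0)$ close to a state of rest $(\varrho_\infty,0)$ such that $\varrho_\infty>0$ and $P'(\varrho_\infty)>0.$ After a change of units, we may assume that
$$\varrho_\infty=P'(1)=\lambda(1)+2\mu(1)=1,$$
and we write $\varrho=1+a.$
\medbreak
If the pressure is disregarded, the map $(\varrho,u)\mapsto(\varrho,\kappa u)(\kappa^2t,\kappa x)$ sends solutions to solutions for every $\kappa>0.$ A function space is called critical if its norm respects this symmetry. Global solutions for small data in critical spaces built on $L^2$ were constructed by Danchin \cite{D0}. The theory was carried over to $L^p$ by Charve and Danchin \cite{CD}, Chen, Miao and Zhang \cite{CMZ} and Haspot \cite{H} (see also \cite{DH}). We quote the outcome in the form given in \cite[Theorem 1.1]{DX}. The superscripts $\ell$ and $h$ refer to low and high frequencies, and the norms are defined in the next section.

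\begin{thm}\label{thm:GWP}
Let $d\geq2$ and
\begin{equation}\label{eq:p}
2\leq p\leq\min\Bigl(4,\frac{2d}{d-2}\Bigr),\qquad p\neq4\ \hbox{ if }\ d=2.
\end{equation}
If the quantity
$$\cX_{p,0}\triangleq\|(a_0,u_0)\|^\ell_{\dot B^{\frac d2-1}_{2,1}}+\|(\nabla a_0,u_0)\|^h_{\dot B^{\frac dp-1}_{p,1}}$$
is small enough, then \eqref{NS} has a unique global solution such that $(a,u)^\ell$ is continuous with values in $\dot B^{\frac d2-1}_{2,1},$ $(\nabla a,u)^h$ is continuous with values in $\dot B^{\frac dp-1}_{p,1},$ and
$$
\|(a,u)\|^\ell_{\wt L^\infty(\dot B^{\frac d2-1}_{2,1})\cap L^1(\dot B^{\frac d2+1}_{2,1})}
+\|(\nabla a,u)\|^h_{\wt L^\infty(\dot B^{\frac dp-1}_{p,1})}
+\|(a,\nabla u)\|^h_{L^1(\dot B^{\frac dp}_{p,1})}\leq C\cX_{p,0}.
$$
\end{thm}

Our subject is the speed at which these solutions return to rest. For smooth solutions, the question goes back to Matsumura and Nishida \cite{MN}, who showed that small perturbations in $H^3\cap L^1(\R^3)$ decay in $L^2$ like $t^{-3/4},$ as they would under the heat flow. Ponce \cite{P} treated other Lebesgue norms. Much later, Guo and Wang \cite{GW} obtained such rates from energy estimates and interpolation with negative Sobolev norms.

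\section{Main results}

At critical regularity, decay was first established for $p=2,$ by Okita \cite{O} if $d\geq3$ and by Danchin \cite{D8} if $d\geq2.$ The whole range \eqref{eq:p} was settled by Danchin and Xu \cite{DX}. Afterwards, Xu \cite{X} allowed for more general low frequency assumptions, and Xin and Xu \cite{XX} derived $L^p$ decay by an energy method which needs the additional low frequency norm to be finite only. Brandolese, Shou, Xu and Zhang \cite{BSXZ} showed that an assumption of this kind is also necessary.

In \cite{DX} as in \cite{XX}, the nonlinear terms are split according to frequency and bounded one by one in homogeneous Besov spaces. This calls for product laws designed for the purpose, and for separate arguments when $p\leq d$ and when $p>d.$ Our goal is to prove the theorem of \cite{DX} without any of this.
\medbreak
Let us fix the notation. Take a smooth radial function $\chi,$ equal to $1$ on $B(0,\frac34)$ and supported in $B(0,\frac43),$ and put $\varphi=\chi(\cdot/2)-\chi.$ For $k\in\Z,$ we set
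$$\dot S_k\triangleq\chi(2^{-k}D),\qquad\ddk\triangleq\varphi(2^{-k}D),\qquad z_k\triangleq\ddk z,$$
so that the spectrum of $z_k$ lies in $\{\frac342^k\leq|\xi|\leq\frac832^k\}.$ The space $\dot B^s_{q,r}$ consists of the tempered distributions $z$ such that $\|\dot S_kz\|_{L^\infty}\to0$ as $k\to-\infty$ and
$$\|z\|_{\dot B^s_{q,r}}\triangleq\bigl\|(2^{ks}\|z_k\|_{L^q})_{k\in\Z}\bigr\|_{\ell^r}<\infty.$$
The norm of $\wt L^m_T(\dot B^s_{q,r})$ is obtained by replacing $\|z_k\|_{L^q}$ with $\|z_k\|_{L^m(0,T;L^q)},$ and the index $T$ is dropped if $T=\infty.$

As in \cite{DX}, the threshold between low and high frequencies is a large integer $k_0$ that will be fixed in the proof. A norm carries the superscript $\ell$ if it is restricted to $k\leq k_0,$ and the superscript $h$ if it is restricted to $k\geq k_0-1.$ We also put
$$z^\ell\triangleq\dot S_{k_0-1}z,\qquad z^h\triangleq z-z^\ell=\sum_{k\geq k_0-1}z_k,\qquad\la t\ra\triangleq1+t.$$
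Unless otherwise stated, $A\lesssim B$ means $A\leq CB$ with $C$ depending only on $d,p,\lambda,\mu,P$ and $k_0.$

\begin{thm}\label{thm:main}
Let $d\geq2,$ let $p$ satisfy \eqref{eq:p}, and set
$$s_0\triangleq\frac{2d}p-\frac d2,\qquad\beta\triangleq\frac dp+\frac12\cdotp$$
There exists $c=c(d,p,\lambda,\mu,P)>0$ such that if
$$\delta\triangleq\|(a_0,u_0)\|^\ell_{\dot B^{-s_0}_{2,\infty}}+\|(\nabla a_0,u_0)\|^h_{\dot B^{\frac dp-1}_{p,1}}\leq c,$$
then the solution of Theorem \ref{thm:GWP} satisfies
\begin{equation}\label{eq:low}
\|(a,u)(t)\|^\ell_{\dot B^s_{2,1}}\lesssim\frac{\delta}{s_0+s}\,\la t\ra^{-\frac{s_0+s}2}\quad\hbox{for all }\ t\geq0\ \hbox{ and }\ -s_0<s\leq\frac d2+1,
\end{equation}
and
\begin{equation}\label{eq:high}
\|\la t\ra^\beta(\nabla a,u)\|^h_{\wt L^\infty(\dot B^{\frac dp-1}_{p,1})}
+\|t\la t\ra^{\beta-1}\nabla u\|^h_{\wt L^\infty(\dot B^{\frac dp}_{p,1})}\lesssim\delta.
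\end{equation}
\end{thm}

Let us compare this statement with the literature.
\begin{enumerate}
\item Condition \eqref{eq:p} implies $p<2d.$ Hence $\beta>1$ and $s_0+\frac d2-1>0,$ so that $\cX_{p,0}\lesssim\delta.$ The smallness of $\delta$ thus amounts to the two smallness conditions of \cite{DX}, on $\cX_{p,0}$ and on $\|(a_0,u_0)\|^\ell_{\dot B^{-s_0}_{2,\infty}}.$
\smallbreak
\item Inequalities \eqref{eq:low} and \eqref{eq:high} cover the three terms of the decay functional of \cite[Theorem 2.1]{DX}. In that statement $s\leq2,$ the weight on $\nabla u$ is just $t,$ and the exponent for $(\nabla a,u)$ is $\frac{s_0}2+\min(2,\frac d4+\frac12-\varepsilon)\leq\beta-\varepsilon.$
\smallbreak
\item The factor $(s_0+s)^{-1}$ corrects a slip. In the arXiv version of \cite{DX}, the supremum over $s\in(-s_0,2]$ is taken without it. Read literally, that bound fails already at $t=0$: if $\wh a_0(\xi)=\eta|\xi|^{s_0-\frac d2}\chi(2^{-k_0}\xi)$ and $u_0=0,$ then $\delta\approx\eta,$ whereas $\|a_0\|^\ell_{\dot B^s_{2,1}}\approx\eta/(s_0+s).$ The constant in the proof of \cite{DX} does depend on $s,$ and later statements such as \cite[Theorem 1.1]{SX} keep $s$ away from the endpoint. By the same example, the dependence on $s$ in \eqref{eq:low} is sharp.
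\smallbreak
\item Our contribution is the proof, not the rates. Larger high frequency exponents are known (see \cite{X,SX}), and we do not recover the removal of the smallness condition in \cite{XX}. On the other hand, the decay theorem of \cite{XX} stops at the regularity index $\frac dp-1$ and does not contain \eqref{eq:high}.
\end{enumerate}
\medbreak
Let us now explain the method. With $\cA\triangleq\mu(1)\Delta+(\lambda(1)+\mu(1))\nabla\div,$ System \eqref{NS} reads
\begin{equation}\label{eq:sys}
\left\{\begin{array}{l}
\d_ta+\div u=f\triangleq-\div(au),\\[1ex]
\d_tu-\cA u+\nabla a=g\triangleq\cG u-K_0(a)\nabla a,
\end{array}\right.
\end{equation}
where $K_0(a)\triangleq P'(1+a)/(1+a)-1$ and
$$\cG v\triangleq\frac1{1+a}\div\bigl(2\mu(1+a)D(v)+\lambda(1+a)\div v\,\Id\bigr)-\cA v-u\cdot\nabla v.$$
Let $K$ denote any smooth function that vanishes at $0.$ By the Leibniz rule,
\begin{equation}\label{eq:G}
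\cG v\ \hbox{ is a linear combination of terms }\ K(a)\,\d^2v,\quad\d K(a)\,\d v,\quad u\,\d v.
\end{equation}

We put all the low frequencies into a single $L^p$ block. That is, we use the norms
$$\|z\|_{B^s}\triangleq\|z^\ell\|_{L^p}+\sum_{k\geq k_0-1}2^{ks}\|z_k\|_{L^p}$$
of the nonhomogeneous spaces $B^s=B^s_{p,1},$ and we follow only two quantities:
$$E_0\triangleq\|a\|_{B^{\frac dp}}+\|u\|_{B^{\frac dp-1}}\quad\hbox{and}\quad E_1\triangleq\|\nabla a\|_{B^{\frac dp-1}}+\|\nabla u\|_{B^{\frac dp}}.$$
The linear theory predicts that they decay like $t^{-\frac d{2p}}$ and $t^{-\frac d{2p}-\frac12}.$ We shall see that every nonlinear term is bounded by $E_0E_1,$ both in $B^{\frac dp-1}$ and, at low frequencies, in $\dot B^{-s_0}_{2,\infty}.$ This product decays like $t^{-\beta},$ which is exactly what \eqref{eq:low} and \eqref{eq:high} require.

The count of exponents is the one made in \cite{DX} for the low frequencies of $u\cdot\nabla a$ when $p\leq d.$ Our observation is that, in nonhomogeneous spaces, it applies to all terms, all frequencies and all $p.$ The linear tools are borrowed. We use the Lyapunov functional of \cite{D0} at low frequencies, and Haspot's effective velocity \cite{H}, which stems from Hoff's effective flux \cite{Hoff}, at high frequencies. A time weight that vanishes at $t=0$ gives decay and smoothing in one estimate; weights of this type appear in \cite{SX,D26}.
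\medbreak
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:more} translates it into Lebesgue norms. Besides Theorem \ref{thm:GWP}, which is part of the hypotheses, we only use the textbook facts listed in the Appendix.

\section{The proof of the decay estimates}\label{sec:proof}

Set $U\triangleq(a,u).$ From Theorem \ref{thm:GWP} we retain that each block $U_k$ is continuous in time with values in $L^p,$ and that, by Bernstein's inequality,
\begin{equation}\label{eq:X}
\|(a,\nabla a,u)\|_{\wt L^\infty(\dot B^{\frac dp-1}_{p,1})}+\|\nabla u\|_{L^1(\dot B^{\frac dp}_{p,1})}\lesssim\delta.
\end{equation}
In particular, we may assume that $|a|\leq1/2.$ Since $\delta$ also controls $\cX_{p,0}$ computed with any smaller threshold, we are free to increase $k_0.$

Introduce the weights
$$\omega_0\triangleq\la t\ra^{\frac d{2p}},\qquad\omega_1\triangleq t\la t\ra^{\frac d{2p}-\frac12},\qquad\omega\triangleq\omega_0\omega_1=t\la t\ra^{\beta-1},$$
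and the weighted version of $E_0+E_1$:
\begin{multline*}
M(T)\triangleq\|\omega_0a\|_{\wt L^\infty_T(B^{\frac dp})}+\|\omega_0u\|_{\wt L^\infty_T(B^{\frac dp-1})}\\
+\|\omega_1\nabla a\|_{\wt L^\infty_T(B^{\frac dp-1})}+\|\omega_1\nabla u\|_{\wt L^\infty_T(B^{\frac dp})}.
\end{multline*}
Here again, the tilde means that the time norm is taken block by block, $z^\ell$ counting as one block.

In Steps 1 to 3, we fix $T$ such that $M\triangleq M(T)\leq1,$ and prove \eqref{eq:low} and \eqref{eq:high} on $[0,T]$ with $\delta+M^2$ in place of $\delta.$ Step 4 concludes by a continuity argument. The qualitative fact that $M(T)$ is finite and continuous is checked in Step 5.

\subsubsection*{Step 1: Bounds for the nonlinear terms}
The following inequality replaces all the special product laws of \cite{DX}.

\begin{lem}\label{lem:key}
If $2\leq p\leq4$ and $p<2d,$ then
$$\|yz\|_{B^{\frac dp-1}}+\|yz\|^\ell_{\dot B^{-s_0}_{2,\infty}}\lesssim\|y\|_{B^{\frac dp}}\|z\|_{B^{\frac dp-1}}.$$
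\end{lem}
\begin{proof}
The bound for the first term is the classical Proposition \ref{prop:prod}. For the second one, expand $y$ and $z$ in the blocks $\Delta_j\triangleq\dot\Delta_j$ ($j\geq k_0-1$) and $\Delta_{k_0-2}\triangleq\dot S_{k_0-1}.$ If $|j-m|\geq5,$ then $\max(j,m)\geq k_0+3,$ and the spectrum of $\Delta_jy\,\Delta_mz$ lies in $\{|\xi|\geq\frac232^{k_0+3}\}.$ Such a product does not contribute to $\ddk(yz)$ for $k\leq k_0.$ For these $k,$ Bernstein's inequality from $L^{p/2}$ to $L^2$ and H\"older's inequality therefore give
$$2^{-ks_0}\|\ddk(yz)\|_{L^2}\lesssim\sum_{|j-m|\leq4}\|\Delta_jy\|_{L^p}\|\Delta_mz\|_{L^p}\lesssim\|y\|_{B^{\frac dp}}\|z\|_{B^{-\frac dp}}.$$
It remains to note that $-\frac dp\leq\frac dp-1.$
\end{proof}

By \eqref{eq:sys} and \eqref{eq:G}, the components of $f$ and $g$ are linear combinations of the following products $y\cdot z$:
$$\begin{array}{ll}
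K(a)\cdot\d a,\quad K(a)\cdot\d^2u,\quad u^\ell\cdot\d a,&\hbox{with }\ \|y\|_{B^{\frac dp}}\lesssim E_0,\ \ \|z\|_{B^{\frac dp-1}}\lesssim E_1;\\[1.5ex]
\d u\cdot U,\quad\d u\cdot\d K(a),\quad u^h\cdot\d a,&\hbox{with }\ \|y\|_{B^{\frac dp}}\lesssim E_1,\ \ \|z\|_{B^{\frac dp-1}}\lesssim E_0.
\end{array}$$
We have used Proposition \ref{prop:comp} for $K(a),$ and Bernstein's inequality for $u^\ell$ and $u^h.$ Lemma \ref{lem:key} thus yields
\begin{equation}\label{eq:N}
N(t)\triangleq\|(f,g)(t)\|^\ell_{\dot B^{-s_0}_{2,\infty}}\lesssim E_0(t)E_1(t).
\end{equation}

Next, multiply each product by $\omega,$ putting $\omega_0$ on the factor that is bounded by $E_0$ and $\omega_1$ on the other one. Proposition \ref{prop:prod} in $\wt L^\infty_T$ gives
\begin{equation}\label{eq:fg}
\|\omega(f,g)\|_{\wt L^\infty_T(B^{\frac dp-1})}\lesssim M^2.
\end{equation}
The weight causes no trouble in $K(a)$: we write $\omega_0K(a)=\omega_0a\,(K'(0)+K_1(a))$ with $K_1(0)=0,$ and use Propositions \ref{prop:comp} and \ref{prop:prod} together with $M\leq1.$

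Finally, \eqref{eq:N} implies $\omega N\lesssim M^2,$ and $1/\omega$ is integrable on $[1,\infty)$ since $\beta>1.$ On $[0,\min(1,T)],$ we have $E_0\leq M,$ while the integral of $E_1$ is $\lesssim M+\delta$ by \eqref{eq:X}. Hence
\begin{equation}\label{eq:N2}
\int_0^TN\,dt+\|\omega N\|_{L^\infty(0,T)}\lesssim\delta+M^2.
\end{equation}

\subsubsection*{Step 2: Bounds for the low frequencies}
Consider first \eqref{eq:sys} with $f=g=0.$ The divergence free part of $u$ solves a heat equation. With $\wh v\triangleq i\xi\cdot\wh u/|\xi|,$ the rest of the system reads $\d_t\wh a=-|\xi|\wh v$ and $\d_t\wh v=|\xi|\wh a-|\xi|^2\wh v,$ whence
$$\d_t\Bigl(2|\wh a|^2+|\wh v|^2+\bigl||\xi|\wh a-\wh v\bigr|^2\Bigr)=-2|\xi|^2\bigl(|\wh a|^2+|\wh v|^2\bigr).$$
For bounded $\xi,$ the quantity that is differentiated is comparable to $|\wh a|^2+|\wh v|^2.$ Returning to \eqref{eq:sys}, we deduce from the formulas of Plancherel and Duhamel that, for some $c_0>0$ and all $k\leq k_0,$
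\begin{equation}\label{eq:duh}
2^{-ks_0}\|U_k(t)\|_{L^2}\lesssim\delta e^{-c_04^kt}+\int_0^te^{-c_04^k(t-\tau)}N(\tau)\,d\tau.
\end{equation}

Let $-s_0<s\leq\frac d2+1,$ which means that $\theta\triangleq\frac{s_0+s}2$ belongs to $(0,\beta].$ Separating the indices with $4^k\la t\ra\leq1$ from the others, we find, uniformly in $\theta,$
$$\sum_{k\leq k_0}4^{k\theta}e^{-c_04^kt}\lesssim\sum_{k\in\Z}4^{k\theta}e^{-c_04^k\la t\ra}\lesssim\theta^{-1}\la t\ra^{-\theta}.$$
So multiplying \eqref{eq:duh} by $4^{k\theta}$ and summing gives
$$\theta\,\|U(t)\|^\ell_{\dot B^s_{2,1}}\lesssim\delta\la t\ra^{-\theta}+\int_0^t\la t-\tau\ra^{-\theta}N(\tau)\,d\tau.$$
Where $\tau\leq\max(1,t/2),$ we have $\la t\ra\leq2\la t-\tau\ra,$ and we use the first bound in \eqref{eq:N2}. Elsewhere $\omega(\tau)\approx\la t\ra^\beta,$ so the second bound shows that the integrand is $\lesssim(\delta+M^2)\la t\ra^{-\theta}\la t-\tau\ra^{-\beta}.$ As $\beta>1,$ we obtain
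\begin{equation}\label{eq:low2}
\|U(t)\|^\ell_{\dot B^s_{2,1}}\lesssim\frac{\delta+M^2}{s_0+s}\,\la t\ra^{-\frac{s_0+s}2}\quad\hbox{for }\ 0\leq t\leq T.
\end{equation}

\subsubsection*{Step 3: Bounds for the high frequencies}
Fix $k\geq0.$ Up to \eqref{eq:Hk}, the constants depend neither on $k$ nor on $k_0.$ Let
$$w_k\triangleq u_k+\nabla(-\Delta)^{-1}a_k\quad\hbox{and}\quad b\triangleq\dot S_{k-2}u.$$
Since $\cA w_k=\cA u_k-\nabla a_k$ and $\div w_k=\div u_k-a_k,$ System \eqref{eq:sys} gives
\begin{align}
\d_tw_k-\cA w_k&=g_k+\nabla(-\Delta)^{-1}(f_k-\div u_k),\label{eq:w}\\
\d_ta_k+b\cdot\nabla a_k+a_k&=-\div w_k-r_k,\label{eq:a}
\end{align}
with
$$r_k\triangleq\sum_{i=1}^d[\d_i\ddk,b^i]a+\ddk\div\bigl(a(u-b)\bigr).$$
The commutator has the kernel $2^{k(d+1)}(\d_i\cF^{-1}\varphi)(2^k(x-x'))\,(b^i(x')-b^i(x)),$ so its norm on $L^p$ is $\lesssim\|\nabla u\|_{L^\infty}.$ It annihilates $a_j$ for $|j-k|\geq3,$ because the spectrum of $b$ lies in $\{|\xi|\leq2^k/3\}.$ As $u-b=\sum_{j\geq k-2}u_j,$ it follows that $R_k\triangleq\|r_k\|_{L^p}+\|\div b\|_{L^\infty}\|a_k\|_{L^p}$ satisfies
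\begin{equation}\label{eq:R}
R_k\lesssim\|\nabla u\|_{L^\infty}\sum_{|j-k|\leq2}\|a_j\|_{L^p}+\|a\|_{L^\infty}\sum_{j\geq k-2}2^{k-j}\|\nabla u_j\|_{L^p}.
\end{equation}
Multiplying \eqref{eq:a} by $|a_k|^{p-2}a_k$ and integrating, we get
\begin{equation}\label{eq:a2}
\frac d{dt}\|a_k\|_{L^p}+\|a_k\|_{L^p}\leq C2^k\|w_k\|_{L^p}+R_k.
\end{equation}

Write $[z]\triangleq\|\omega z\|_{L^\infty_T(L^p)},$ and note that $\omega(0)=0$ and $0\leq\omega'\leq\frac12\omega+C.$ We multiply \eqref{eq:a2} by $\omega$ and integrate in time, and we apply \eqref{eq:maxreg} to the equation for $\omega w_k$ deduced from \eqref{eq:w}. This yields
\begin{align*}
[a_k]&\lesssim2^k[w_k]+\|a_k\|_{L^\infty_T(L^p)}+\|\omega R_k\|_{L^\infty(0,T)},\\
4^k[w_k]&\lesssim[w_k]+[u_k]+\|w_k\|_{L^\infty_T(L^p)}+[f_k]+[g_k].
\end{align*}
Put $H_k\triangleq[a_k]+2^k[u_k],$ which is finite. The definition of $w_k$ shows that $H_k\approx[a_k]+2^k[w_k].$ Therefore
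\begin{equation}\label{eq:Hk}
H_k\lesssim4^{-k}H_k+2^{-k}\Bigl(\|(\nabla a_k,u_k)\|_{L^\infty_T(L^p)}+[f_k]+[g_k]\Bigr)+\|\omega R_k\|_{L^\infty(0,T)}.
\end{equation}
We now fix $k_0\geq1$ so large that the term $4^{-k}H_k$ can be absorbed for $k\geq k_0-1.$ We then multiply by $2^{k\frac dp}$ and sum over these $k.$ By \eqref{eq:X} and \eqref{eq:fg}, the terms in parentheses contribute at most $C(\delta+M^2).$ By \eqref{eq:R} and the embeddings $B^{\frac dp}\hookrightarrow\dot B^{\frac dp}_{p,1}\hookrightarrow L^\infty,$ the last term contributes at most
$$C\|\omega_0a\|_{\wt L^\infty_T(B^{\frac dp})}\|\omega_1\nabla u\|_{\wt L^\infty_T(B^{\frac dp})}\leq CM^2.$$
Hence $\|\omega(a,\nabla u)\|^h_{\wt L^\infty_T(\dot B^{d/p}_{p,1})}\lesssim\delta+M^2.$ Since $\la t\ra^\beta\lesssim1+\omega,$ a second use of \eqref{eq:X} gives
\begin{equation}\label{eq:high2}
\|\la t\ra^\beta(\nabla a,u)\|^h_{\wt L^\infty_T(\dot B^{\frac dp-1}_{p,1})}+\|\omega\nabla u\|^h_{\wt L^\infty_T(\dot B^{\frac dp}_{p,1})}\lesssim\delta+M^2.
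\end{equation}

\subsubsection*{Step 4: Conclusion}
As $\omega_0\leq\la t\ra^\beta$ and $\omega_1\leq\omega\leq\la t\ra^\beta,$ Inequality \eqref{eq:high2} bounds the high frequency part of $M.$ The low frequency part is bounded by \eqref{eq:low2}, since for $n=0,1,$
$$\|\nabla^nU^\ell(t)\|_{L^p}\lesssim\|U(t)\|^\ell_{\dot B^{\frac d2-\frac dp+n}_{2,1}}\lesssim(\delta+M^2)\la t\ra^{-\frac d{2p}-\frac n2}.$$
So there is a constant $C_1$ such that
$$M(T)\leq C_1\bigl(\delta+M(T)^2\bigr)\quad\hbox{whenever }\ M(T)\leq1.$$
Moreover, Bernstein's inequality gives
\begin{equation}\label{eq:data}
\|\ddk U(0)\|_{L^p}\lesssim\delta\,2^{k\frac dp}\quad\hbox{for }\ k\leq k_0.
\end{equation}
Thus $M(0)=E_0(0)\leq C_1\delta,$ after increasing $C_1$ if necessary. If $\delta>0$ is small enough, the function $M$ cannot take the value $2C_1\delta.$ Being continuous, it stays below that value for all time. Inequalities \eqref{eq:low2} and \eqref{eq:high2} then become \eqref{eq:low} and \eqref{eq:high}.

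\subsubsection*{Step 5: Finiteness and continuity of $M$}
It suffices to check that, for every finite $T,$
$$\hbox{(i)}\ \ U^\ell\in\cC([0,T];L^p)\qquad\hbox{and}\qquad\hbox{(ii)}\ \ t\nabla u\in\wt L^\infty_T(\dot B^{\frac dp}_{p,1}).$$
Indeed, in view of \eqref{eq:X}, $M$ is then an everywhere convergent series of continuous, nonnegative and nondecreasing functions of $T.$ Such a series converges locally uniformly. The proofs of (i) and (ii) do not use the previous steps, apart from the bound \eqref{eq:data} on the data.
\smallbreak
For (i), we know that $U\in\cC([0,T];\dot B^s_{p,1})$ with $s=\frac dp-1.$ Suppose that this holds for some $s\in(0,\frac dp-1].$ Then $\nabla U\in L^\infty_T(\dot B^{s-1}_{p,1}),$ and interpolation with \eqref{eq:X} gives $\nabla^2u\in L^1_T(\dot B^{s-1}_{p,1})$ and $u\in L^1_T(\dot B^{d/p}_{p,1}).$ Every term of $\d_tU$ is either $\d U$ times one of $1,$ $K(a),$ $u,$ $K'(a)\d u,$ or $\d^2u$ times one of $1,$ $K(a).$ As $s-1>-\frac dp,$ Proposition \ref{prop:prod} shows that $\d_tU\in L^1_T(\dot B^{s-1}_{p,1}),$ and \eqref{eq:data} that $U(0)\in\dot B^{s-1}_{p,1}.$ So we may replace $s$ with $s-1.$ After finitely many steps we reach some $s\leq0,$ which implies (i).
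\smallbreak
For (ii), let $\cI$ be the Duhamel operator defined in \eqref{eq:maxreg}, and set $Y_m\triangleq\wt L^m_T(\dot B^{d/p-1}_{p,1}).$ By \eqref{eq:G}, \eqref{eq:X}, \eqref{eq:maxreg} and Propositions \ref{prop:comp} and \ref{prop:prod}, the linear operator $\cG\cI$ has norm at most $C\delta\leq1/2$ on both $Y_1$ and $Y_\infty.$ The function $G\triangleq(\d_t-\cA)(tu)$ belongs to $Y_1,$ and we have $tu=\cI G$ and
$$G=\cG\cI G+G_0\quad\hbox{with}\quad G_0\triangleq u-t(1+K_0(a))\nabla a\in Y_\infty\subset Y_1.$$
Hence $G=\sum_{n\geq0}(\cG\cI)^nG_0,$ and this series converges in $Y_\infty.$ Now (ii) follows from \eqref{eq:maxreg}, and the proof of Theorem \ref{thm:main} is complete.\qed

\section{Decay in Lebesgue spaces}\label{sec:more}

Theorem \ref{thm:main} gives at once the rates of the heat flow with data in $L^{p/2}$ (compare with \cite{DX,XX,X}). We denote $\Lambda\triangleq(-\Delta)^{1/2}.$

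\begin{cor}
Under the assumptions of Theorem \ref{thm:main}, let $p\leq r\leq\infty$ and $\sigma\in\R$ be such that $s\triangleq\sigma+\frac dp-\frac dr$ belongs to $(-\frac dp,\frac dp].$ Then
$$\|\Lambda^\sigma(a,u)(t)\|_{L^r}\leq C_s\,\delta\,\la t\ra^{-\frac d2(\frac2p-\frac1r)-\frac\sigma2}\quad\hbox{for all }\ t\geq1.$$
The bound holds for all $t\geq0$ in the case of $a,$ and also in the case of $u$ if $s\leq\frac dp-1.$
\end{cor}
\begin{proof}
By Bernstein's inequality,
$$\|\Lambda^\sigma z\|_{L^r}\lesssim\|z\|^\ell_{\dot B^{s+\frac d2-\frac dp}_{2,1}}+\|z\|^h_{\dot B^s_{p,1}}.$$
For $z=a$ or $u,$ Inequality \eqref{eq:low} shows that the first term decays with the exponent $\frac12(s+\frac dp)=\frac d2(\frac2p-\frac1r)+\frac\sigma2.$ By \eqref{eq:high}, the second one decays with the larger exponent $\beta.$
\end{proof}

\appendix
\section{Tools from Littlewood-Paley theory}

The facts below are classical, and may be found in \cite[Chap.~2]{BCD}.

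Bernstein's inequality states that if the spectrum of $z$ lies in a ball $\{|\xi|\leq C2^k\},$ then
$$\|\nabla^nz\|_{L^r}\lesssim2^{k(n+\frac dq-\frac dr)}\|z\|_{L^q}\quad\hbox{for }\ 1\leq q\leq r\leq\infty.$$
If $A$ is smooth away from $0$ and homogeneous of degree $n,$ then $\|A(D)z_k\|_{L^q}\lesssim2^{kn}\|z_k\|_{L^q}.$

We also have $\|e^{t\Delta}z_k\|_{L^p}\lesssim e^{-c4^kt}\|z_k\|_{L^p}$ for some $c>0$ \cite[Lemma 2.4]{BCD}. The operator $\cA$ acts as $\mu(1)\Delta$ on divergence free fields and as $\Delta$ on gradients, so $e^{t\cA}$ satisfies a bound of the same form. Young's inequality in time then yields, for $1\leq m\leq\infty$ and uniformly in $k$ and $T,$
\begin{equation}\label{eq:maxreg}
4^k\|\cI z_k\|_{L^m_T(L^p)}\lesssim\|z_k\|_{L^m_T(L^p)},\quad\hbox{where }\ \cI z(t)\triangleq\int_0^te^{(t-\tau)\cA}z(\tau)\,d\tau.
\end{equation}

In the next two statements, $X^s$ stands either for $\dot B^s_{p,1}$ or for $B^s_{p,1},$ and $2\leq p<\infty.$ For the first one, see \cite[Theorems 2.61 and 2.87, and Section 2.6.3]{BCD}.

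\begin{prop}\label{prop:comp}
Let $K$ be smooth on $(-1,1)$ with $K(0)=0.$ If $|a|\leq1/2,$ then
$$\|K(a)\|_{X^{\frac dp}}\leq C_K\|a\|_{X^{\frac dp}}\quad\hbox{and}\quad\|K(a)\|_{\wt L^\infty_T(X^{\frac dp})}\leq C_K\|a\|_{\wt L^\infty_T(X^{\frac dp})}.$$
\end{prop}

\begin{prop}\label{prop:prod}
If $-\frac dp<s\leq\frac dp$ and $\frac1m=\frac1{m_1}+\frac1{m_2}\leq1,$ then
$$\|yz\|_{X^s}\leq C_s\|y\|_{X^{\frac dp}}\|z\|_{X^s}\quad\hbox{and}\quad\|yz\|_{\wt L^m_T(X^s)}\leq C_s\|y\|_{\wt L^{m_1}_T(X^{\frac dp})}\|z\|_{\wt L^{m_2}_T(X^s)}.$$
\end{prop}
\begin{proof}
We recall the argument, which covers all these variants. Let $\Delta_j$ denote the blocks that define $X^s.$ By the triangle inequality, it is enough to show that
$$\sum_k2^{ks}\|\Delta_k(\Delta_iy\,\Delta_jz)\|_{L^p}\leq C_s\,2^{i\frac dp+js}\|\Delta_iy\|_{L^p}\|\Delta_jz\|_{L^p}.$$
Put $n=\max(i,j).$ If $|i-j|\geq5,$ only the indices $|k-n|\leq2$ contribute. We bound the factor of lower frequency in $L^\infty$ by Bernstein's inequality, and note that $ns+\frac dp\min(i,j)\leq i\frac dp+js$ because $s\leq\frac dp\cdotp$ If $|i-j|\leq4,$ only the indices $k\leq n+2$ contribute. Bernstein's inequality from $L^{p/2}$ to $L^p$ bounds the $k$-th term by $C2^{k(s+\frac dp)}\|\Delta_iy\|_{L^p}\|\Delta_jz\|_{L^p},$ and we may sum because $s+\frac dp>0.$ For the second inequality of the statement, apply H\"older's inequality in time before summing.
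\end{proof}

\end{document}
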